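\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tf}{\textsc{f}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\hh}{\mathfrak h}

\title[Critical behavior of stretched exponential pinning]
{Disordered pinning with stretched exponential tails: sharp rounding at $\zeta=1/2$ and anomalous exponents below it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

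\begin{abstract}
We study the free energy $\tf$ of the disordered pinning model with inter-arrival law $K(n)\asymp\exp(-n^\zeta)$, $\zeta\le1/2$. Lacoin proved that disorder rounds the transition in this range, and that the critical exponent lies between $2(1-\zeta)$ and $(1-\zeta)/\zeta$. We show that neither value is attained for any $\zeta<1/2$. For $\zeta=1/2$ we find the exact critical behavior, $\tf(h_c+u)\sim C u/\sqrt{\log\log(1/u)}$. For $\zeta=1/2-\ep$ we show that the upper and lower critical exponents both equal $2(1-\zeta)+(1+o(1))\ep/|\log\ep|$. The results hold at every disorder strength and for every environment with exponential moments.\\
{\it Keywords: Disordered pinning, Rounding effect, Critical exponent, Renormalization.}
\end{abstract}

\maketitle

\section{Introduction}

Quenched impurities can turn a first order transition into a continuous one. Imry and Ma \cite{IM} predicted this by comparing the cost of a domain with the fluctuations of the field inside it, and Aizenman and Wehr \cite{AW} proved it for a large class of lattice models. These arguments show that rounding occurs, but they do not identify the singularity that replaces the jump. We investigate this singularity for the pinning of a renewal with stretched exponential tails.

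\subsection{The disordered pinning model}

Let $\tau$ be a renewal process started at $0$, with law $\mathbf P$ and inter-arrival law $K$. We assume that for some $\zeta\in(0,1/2]$ and $C_K<\infty$,
\begin{equation}
C_K^{-1}\le K(n)\,e^{n^\zeta}\le C_K\qquad(n\ge1).
\end{equation}
Let $(\omega_x)_{x\in\mathbb Z}$ be IID with law $\P$, centered, of unit variance and with exponential moments of all orders. For $\beta>0$, $h\in\mathbb R$ and $\delta_x=\mathbf 1_{\{x\in\tau\}}$, set
\[
Z_N^{\beta,h,\omega}=\mathbf E\Big[e^{\sum_{x=1}^N(\beta\omega_x+h)\delta_x}\delta_N\Big],\qquad
\tf(h)=\lim_{N\to\infty}\frac1N\E\log Z_N^{\beta,h,\omega}.
\]
The free energy $\tf$ is convex, and it is positive exactly when $h$ exceeds a finite critical point $h_c=h_c(\beta)$; see \cite{G}. We define the lower and upper critical exponents by
\[
\nu_-=\liminf_{u\downarrow0}\frac{\log\tf(h_c+u)}{\log u},\qquad
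\nu_+=\limsup_{u\downarrow0}\frac{\log\tf(h_c+u)}{\log u}.
\]

\subsection{Known bounds on the rounding}

For power-law $K$, the smoothing inequality of Giacomin and Toninelli \cite{GT}, extended in \cite{CdH}, gives $\nu_-\ge2$. The stretched exponential case was studied by Lacoin \cite{L}. Under a concentration assumption on $\omega$, he proved that the transition remains of first order for $\zeta>1/2$, and that for $\zeta\le1/2$
\begin{equation}\label{old}
\tf(h_c+u)\ge c\,(u/|\log u|)^{(1-\zeta)/\zeta}.
\end{equation}
For Gaussian $\omega$ he obtained $\tf(h_c+u)\le Cu^{2(1-\zeta)}$ when $\zeta<1/2$, and $\tf(h_c+u)=o(u)$ when $\zeta=1/2$ and $K$ is log-convex. We know of no later improvement of these bounds in the literature. A similar Imry--Ma threshold appears in the long-range random field Ising chain; see \cite{DHM} and the references therein.

\section{Presentation of the results}

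\subsection{Results}

Our first result improves both exponents of \cite{L} throughout the range $\zeta<1/2$.

\begin{theorem}\label{T1}
For every $\zeta\in(0,1/2)$ there is $\delta>0$, depending only on $\zeta$, such that for every $\beta>0$ and all small enough $u>0$,
\[
u^{\frac{1-\zeta}{\zeta}-\delta}\le\tf(h_c+u)\le u^{2(1-\zeta)+\delta}.
\]
\end{theorem}

The second result settles the marginal case.

\begin{theorem}\label{T2}
Let $\zeta=1/2$. For every $\beta>0$ there is $C_\beta\in(0,\infty)$, depending also on $K$ and $\P$, such that
\[
\tf(h_c+u)\sim\frac{C_\beta\,u}{\sqrt{\log\log(1/u)}}\qquad(u\downarrow0).
\]
Moreover $\Var\log Z_N^{\beta,h_c,\omega}\sim N/(2\log\log N)$ as $N\to\infty$.
\end{theorem}

Note that the last equivalent does not depend on $\beta$. Finally, we obtain matching bounds on the exponent near the marginal point.

\begin{theorem}\label{T3}
Let $\zeta=1/2-\ep$. As $\ep\downarrow0$, uniformly in $\beta$, $K$ and $\P$,
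\[
\nu_\pm=2(1-\zeta)+(1+o(1))\frac{\ep}{|\log\ep|}.
\]
\end{theorem}

For comparison, the bounds of \cite{L} give only $1+2\ep\le\nu_-\le\nu_+\le1+4\ep+O(\ep^2)$. We do not prove that $\nu_-=\nu_+$ for a fixed $\zeta<1/2$, and we do not compute the exponent there exactly.

\subsection{The mechanism behind the results}

At criticality and for $\zeta<1/2$, the variable $\log Z_L$ turns out to fluctuate on the scale $L^\zeta$. If $\cN$ is the mean number of contacts, its variance lies between $c\cN^2/L$ and $C\cN$. These two inequalities correspond to the two exponents of \cite{L}; the first is in the spirit of \cite{CCFS}. We prove Theorem \ref{T1} by showing that each of them loses a fixed factor at every scale.

Near $\zeta=1/2$ we use renormalization. Doubling the system adds two independent copies of $\log Z_L$, plus a defect due to jumps over the midpoint. This resembles the recursion of Derrida and Retaux \cite{DR}. When $v=L^{-2\zeta}\Var\log Z_L$ is small, the defect is rare and can be computed with a Brownian motion. If $s$ denotes the contact fraction, the outcome is, informally,
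\[
\frac{d\log s}{d\log L}\approx-\hh(v),\qquad
\frac{d\log v}{d\log L}\approx2\ep-2(1-v)\hh(v),
\]
where
\begin{equation}\label{defh}
\hh(v)=\frac{v^{-3/2}e^{-1/(2v)}}{4\sqrt{2\pi}}.
\end{equation}
Proposition \ref{flow} is the rigorous version of this flow.

We use the finite volume bound of \cite{L}, a fractional moment estimate in the manner of \cite{DGLT}, martingale variance bounds as in \cite{AW}, and a tail estimate for Brownian increments from \cite{CL,Ka}. Harris' inequality \cite{H} is applied to the environment only, so $K$ need not be log-convex.

\section{Preliminaries}

\subsection{Notation}

We fix $\beta$ and always take $|h-h_c|\le1$. For integers $a\le b$, set
\[
X(a,b)=\log\sum_{a=t_0<\dots<t_k=b}\ \prod_{i=1}^kK(t_i-t_{i-1})e^{\beta\omega_{t_i}+h},\qquad X_n=X(0,2^n).
\]
Thus $X(a,a)=0$, and $X(a,b)$ is an increasing function of $(\omega_x)_{a<x\le b}$. We write $\langle\cdot\rangle$ for the polymer measure, and
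\[
\cN(L,h)=\partial_h\E X(0,L)=\sum_{x=1}^L\E\langle\delta_x\rangle .
\]

The constants $c,C$ depend only on $\zeta$ and on auxiliary parameters. The constant $C'$ and the meaning of ``large'' may also depend on $\beta,K,\P$. In a system of size $L$, the symbol $\Xi$ stands for $C'(\log L+\max_x|\omega_x|)$, the maximum being over the system. An event is \emph{negligible} if its probability is at most $\exp(-L^c)$. For fixed $\eta>0$, the event $\{\Xi>L^\eta\}$ is negligible.

\subsection{Concatenation and finite volume bounds}

Keeping a single jump gives \eqref{low} below. Comparing $\tau$ with $\tau\cup\{b\}$, as in \cite[Lemma 3.1]{L}, gives \eqref{add}. For $a\le b\le c$,
\begin{gather}
X(a,b)\ge-(b-a)^\zeta-C'(1+|\omega_b|),\label{low}\\
0\le X(a,c)-X(a,b)-X(b,c)\le\min(b-a,c-b)^\zeta+C'(1+|\omega_b|).\label{add}
\end{gather}
Summing \eqref{add} over the lengths $2^jL$, we get for large $L$
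\begin{equation}\label{fv}
\E X(0,L)\le L\tf(h)\le\E X(0,L)+2L^\zeta.
\end{equation}

For a block $[b,b']$ inside the system $[a,c]$, set $W=X(a,b)+X(b',c)$ and
\[
D(b,b')=\max_{a\le s\le b,\ b'\le t\le c}\big\{-(t-s)^\zeta-X(s,b)-X(b',t)\big\}.
\]
This is a nonincreasing function of $\omega$ and of $h$. It does not involve the environment in $(b,b']$.

\begin{lemma}\label{block}
We have $X(a,c)\ge W+D(b,b')-\Xi$. The total weights of the trajectories that avoid $[b,b']$ and of those that visit it are at most, respectively,
\[
e^{W+D(b,b')+\Xi}\qquad\text{and}\qquad e^{W+X(b,b')+2(b'-b)^\zeta+\Xi}.
\]
In particular, for $b=b'$,
\begin{equation}\label{defect}
X(a,c)-X(a,b)-X(b,c)=-\log\langle\delta_b\rangle=D(b,b)+O(\Xi).
\end{equation}
\end{lemma}

\begin{proof}
For the first weight, sum over the jump $(s,t)$ that covers the block, and use superadditivity on $[a,b]$ and $[b',c]$. For the second, add the contacts $b$ and $b'$.

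For the lower bound, fix $s$ and $t$. If $s<b$, decompose $e^{X(a,b)}$ according to the jump $s'\le s<s''$, and keep the largest term. Since $X(s,b)\ge-(s''-s)^\zeta+X(s'',b)-\Xi$, concavity gives
\begin{align*}
X(a,b)-X(s,b)&\le X(a,s')-(s''-s')^\zeta+(s''-s)^\zeta+\Xi\\
&\le X(a,s')-(t-s')^\zeta+(t-s)^\zeta+\Xi.
\end{align*}
If $s=b$, the final bound holds with $s'=s$. In the same way, there is $t'\ge t$ such that
\[
X(b',c)-X(b',t)\le X(t',c)-(t'-s')^\zeta+(t-s')^\zeta+\Xi.
\]
Add the two bounds and use $X(a,s')-(t'-s')^\zeta+X(t',c)\le X(a,c)+\Xi$.
\end{proof}

\begin{lemma}\label{mom}
Let $X^*_L=\max_{0\le a\le b\le L}|X(a,b)|$ and $A>0$. If $L$ is large and $\tf(h)\le4L^{\zeta-1}$, then
\[
\E X^*_L\le7L^\zeta,\qquad \E e^{X(0,L)/(100L^\zeta)}\le5,\qquad\E e^{AX^*_L/L^\zeta}\le C(A).
\]
\end{lemma}

\begin{proof}
By \eqref{low} and superadditivity, $X_L^*\le X(0,L)+2L^\zeta+\Xi$. With \eqref{fv}, this gives the first bound.

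Set $T_0=0$, and let $T_{i+1}$ be the first $t>T_i$ with $X(T_i,t)>28L^\zeta$. The successive pieces of environment are IID, and $\P(T_1\le L)\le1/4$. By \eqref{add}, each completed piece contributes at most $29L^\zeta+C'(1+\max|\omega_x|)$ to $X(0,L)$, with the maximum over that piece. The last piece contributes at most $28L^\zeta$. By Cauchy--Schwarz, $\E[e^{0.29+\Xi/L^\zeta};T_1\le L]\le0.7$. The second expectation is therefore at most $e^{0.28}\sum_{k\ge0}0.7^k\le5$.

For the third bound, cut $[0,L]$ into a large fixed number of pieces, and use \eqref{add} and the second bound.
\end{proof}

\subsection{Scaling limits}

Let $\cL_\zeta$ be the set of laws of continuous stationary fields $(G(s,t))_{s\le t}$, with independent restrictions to non-overlapping intervals, that satisfy the following for all $T,A>0$ and $a\le b\le c$.
\begin{itemize}
\item[(a)] $G(0,T)\ge-T^\zeta$, $\E G(0,T)\le0$ and $\E e^{G(0,T)/(100T^\zeta)}\le5$.
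\item[(b)] The defect $D_G=G(a,c)-G(a,b)-G(b,c)$ satisfies $\Cov(G(a,c),D_G)\le0$ and
\[
D_G=\max_{a\le s\le b\le t\le c}\{-(t-s)^\zeta-G(s,b)-G(b,t)\}.
\]
\item[(c)] $\E[e^{AU_T}]\sum_{k\ge0}e^{-Ak^\zeta/3}\ge1$, where
\[
U_T=T^{-\zeta}\max_{0\le s\le t\le T}\{G(s,t)-\tfrac13s^\zeta-\tfrac13(T-t)^\zeta\}.
\]
\end{itemize}
These conditions imply $0\le D_G\le\min(b-a,c-b)^\zeta$. As in Lemma \ref{mom}, we deduce uniform exponential moments of all orders, and Kolmogorov's criterion gives tightness. Hence $\cL_\zeta$ is compact, and so is $\{(\zeta,G):\zeta\in[1/3,1/2],\,G\in\cL_\zeta\}$.

\begin{lemma}\label{lim}
Let $L\to\infty$ with $h=h_L\ge h_c$ and $L^{1-\zeta}\tf(h)\to0$. The linearly interpolated fields $L^{-\zeta}X(Ls,Lt)$ are tight, and all their limits belong to $\cL_\zeta$.
\end{lemma}

\begin{proof}
Tightness follows from \eqref{add}, Lemma \ref{mom} and Kolmogorov's criterion. Property (a) is clear. Property (b) follows from \eqref{defect} and Harris' inequality.

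It suffices to prove (c) for $T=1$. Cut $(0,NL]$ into blocks of length $L$, and let $U^{(i)}$ be the discrete version of $U_1$ in block $i$. Decompose the trajectories according to the visited blocks $i_1<\dots<i_k=N$, and to the first and last contact in each of them. Since $(x+y+z)^\zeta\ge(x^\zeta+y^\zeta+z^\zeta)/3$, we get, with $i_0=0$,
\[
e^{X(0,NL)}\le\sum_{k,\,i_1,\dots,i_k}\ \prod_{j=1}^k\exp\Big(L^\zeta\big[U^{(i_j)}-\tfrac13(i_j-i_{j-1}-1)^\zeta\big]+\Xi^{(i_j)}\Big),
\]
where $\Xi^{(i)}$ depends only on block $i$. Put $\theta=AL^{-\zeta}\le1$. Suppose that
\[
\E[e^{AU^{(1)}+\theta\Xi^{(1)}}]\sum_{k\ge0}e^{-Ak^\zeta/3}<1 .
\]
Then the same holds at some $h'>h$. Subadditivity of $x\mapsto x^\theta$ gives $\E e^{\theta X(0,NL)}\le1$ at $h'$, for all $N$. Hence $\tf(h')=0$, which contradicts $h\ge h_c$. Letting $L\to\infty$ proves (c).
\end{proof}

\begin{lemma}\label{dich}
\begin{itemize}
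\item[(i)] If $G\in\cL_\zeta$ is not the zero field and $H>0$, then $\P(G(0,T)>HT^\zeta)>0$ for all large $T$.
\item[(ii)] The set $\cL_{1/2}$ contains only the zero field.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $G\le0$ almost surely. Then $U_T\le0$, with equality only if $G(0,T)=0$. Letting $A\to\infty$ in (c) gives $G\equiv0$. Thus a nonzero field has $\P(G(0,t)>0)>0$ for some $t$. Superadditivity and independence then give (i).

For (ii), put $V(t)=\Var G(0,t)$. By (b),
\begin{equation}\label{varsub}
V(s+t)+\Var D_G\le V(s)+V(t),
\end{equation}
where $D_G$ is the defect for $0\le s\le s+t$. So, along $t=2^{-n}$, the bounded ratio $V(t)/t$ increases to a limit $\bar v$, and the dyadic defects have variance $o(t)$. Fix $J$. Up to $o(1)$ in $L^2$, the variable $t^{-1/2}(G(0,t)-\E G(0,t))$ is a sum of $2^J$ IID centered terms, whose third absolute moments are $O(2^{-3J/2})$. Since $J$ is arbitrary, it converges in law to a Gaussian of variance $\bar v$. By (a) it is at least $-1$, so $\bar v=0$. Now \eqref{varsub} and continuity give $V\equiv0$. Hence $G=\E G\le0$, and $G\equiv0$.
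\end{proof}

\subsection{Variance and number of contacts}

Set $\psi_x=\E[\langle\delta_x\rangle\mid\omega_{\le x}]$, and
\[
q_j(h)=\P\big(X(a,b)\le-2^{j\zeta}/10\text{ for some }-2^j\le a\le b\le2^j\big).
\]

\begin{lemma}\label{var}
\begin{itemize}
\item[(i)] The ratio of $\Var X(0,L)$ to $\sum_{x=1}^L\E\psi_x^2$ lies in $[1/C',C']$.
\item[(ii)] Let $[b,b']\subset[0,2^n]$ have length $2^m$. With probability at least $\prod_{j=m}^n(1-q_j)$, we have $D(b,b')\le-2^{m\zeta}/2$ and $X(b,b')\ge-2^{m\zeta}/10$.
\item[(iii)] If $q_j(h)\le q<1$ for all large $j$, then
\[
\cN(2^n,h)\ge2^{n-o(n)}(1-q)^n,\qquad \Var X_n\ge2^{n-o(n)}(1-q)^{2n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(y)=\E[X(0,L)\mid\omega_{<x},\,\omega_x=y]$. Then $g'(\omega_x)=\beta\psi_x$ and $e^{-\beta|y|}\le g'(y)/g'(0)\le e^{\beta|y|}$. Conditionally on $\omega_{<x}$, both $\Var g(\omega_x)$ and $\E\psi_x^2$ are therefore comparable to $g'(0)^2$. Summing the martingale increments gives (i).

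For (ii), translate the events that define $q_m,\dots,q_n$ by $b$. By Harris' inequality, none of them occurs with at least the stated probability. In that case $X(s,b)+X(b',t)\ge-(t-s)^\zeta/2$ for all $s,t$, as one sees by taking the least $j$ with $2^j\ge t-s$.

For (iii), take $m=\lceil\sqrt n\rceil$. On the event in (ii), Lemma \ref{block} shows that the block is visited with polymer probability at least $1/2$, unless $\Xi\ge c2^{m\zeta}$. This last event has probability $e^{-n/o(1)}$. Summing over blocks gives the bound on $\cN$. By (i) and Cauchy--Schwarz, $\Var X_n\ge\cN^2/(C'2^n)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Decomposition of the proof}

In this section $\zeta<1/2$. The theorem follows from two bounds on the number of contacts.

\begin{proposition}\label{contacts}
There is $\delta'=\delta'(\zeta)>0$ such that, if $L$ is large, $h\ge h_c$ and $\tf(h)\le4L^{\zeta-1}$, then
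\[
L^{2\zeta+\delta'}\le\cN(L,h)\le L^{1/2+\zeta-\delta'}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
By convexity and \eqref{fv}, $L\tf(h_c+u)\ge u\cN(L,h_c)-2L^\zeta$. Taking $L=\lceil(3/u)^{1/(\zeta+\delta')}\rceil$ gives $\tf(h_c+u)\ge cu^{(1-\zeta)/(\zeta+\delta')}$.

For the upper bound, let $h=h_c+u$, and let $L$ be the largest integer with $\tf(h)\le4L^{\zeta-1}$. By \eqref{fv}, $\E X(0,L)$ is at least $L^\zeta$ at $h$, and at most $0$ at $h_c$. Convexity gives $L^\zeta\le u\cN(L,h)$. Hence $L\ge u^{-1/(1/2-\delta')}$ and $\tf(h)\le4u^{(1-\zeta)/(1/2-\delta')}$.
\end{proof}

\subsection{Fluctuations at every scale}

In the system $[0,L]$, for $H\ge0$, consider the increasing event
\[
\cS_{b,\ell}=\{D(b,b+\ell)\le H\ell^\zeta\}.
\]

\begin{lemma}\label{blockvar}
Fix $\eta>0$ and $H\ge0$. Let $L$ be large, $\tf(h)\le4L^{\zeta-1}$ and $L^\eta\le\ell\le L$. With $p=\P(X(0,\ell)\ge(H+11)\ell^\zeta)$,
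\[
p\sum_{b=0}^{L-\ell}\E\big[\P(\cS_{b,\ell}\mid\omega_{\le b})^2\big]\le C\ell^{1-2\zeta}L^{2\zeta}.
\]
The same holds with conditioning on $\omega_{>b}$.
\end{lemma}

\begin{proof}
Let $\mathcal H=\{X(b,b+\ell)\ge(H+11)\ell^\zeta\}$, and condition on the environment outside $(b,b+\ell]$. On $\cS_{b,\ell}$, Lemmas \ref{block} and \ref{mom} bound the conditional mean of $X(0,L)-W$ by $(H+10)\ell^\zeta$, outside a negligible event. On $\mathcal H$ we have $X(0,L)-W\ge(H+11)\ell^\zeta$. The conditional covariance of $X(0,L)$ and $\mathbf 1_{\mathcal H}$ is then at least $p\ell^\zeta$. By Harris' inequality it is always nonnegative.

Now average over $\omega_{>b+\ell}$ and apply Cauchy--Schwarz. The martingale increment of $X(0,L)$ across the block has second moment at least $p\ell^{2\zeta}\E[\P(\cS_{b,\ell}\mid\omega_{\le b})^2]$, up to a negligible error. Sum over $b$ in each residue class modulo $\ell$, and use $\Var X(0,L)\le CL^{2\zeta}$. The second statement is symmetric, because $\cS_{b,\ell}$ does not depend on the block.
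\end{proof}

\begin{lemma}\label{rsw}
Let $h\ge h_c$.
\begin{itemize}
\item[(i)] For each $H>0$ there is $p_H>0$ such that $\P(X(0,\ell)\ge H\ell^\zeta)\ge p_H$ for all large $\ell$.
\item[(ii)] For each $T>0$ there are $T'$ and $p_*>0$ with the following property. If $\ell$ is large and $\ell^{1-\zeta}\tf(h)$ is small enough, then some $t\in[T\ell,T'\ell]$ satisfies $\P(X(0,t)\le-t^\zeta+\ell^\zeta/4)\ge p_*$.
\end{itemize}
The constants $p_H,T',p_*$ do not depend on $\beta,K,\P$.
\end{lemma}

\begin{proof}
(i) By monotonicity we may take $h=h_c$. Define $q$ by $(1-q)^2=2^{\zeta-1/2}$, and call $j$ \emph{active} if $q_j>q$. There are infinitely many active $j$. Otherwise Lemma \ref{var}(iii) would give $\Var X_n\ge2^{n(1/2+\zeta)-o(n)}$, contradicting Lemma \ref{mom}.

Scaling limits along active scales lie in
\[
\Big\{G\in\cL_\zeta:\ \P\big(\min_{-1\le a\le b\le1}G(a,b)\le-1/10\big)\ge q\Big\},
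\]
which is a compact set of nonzero fields. Lemma \ref{dich}(i) and a finite cover give $J_0$ and $p_0>0$ with this property: for each large active $j$, some $m\in(j,j+J_0]$ satisfies
\begin{equation}\label{good}
\P(X_m\ge11\cdot2^{m\zeta})\ge p_0.
\end{equation}
Suppose that no scale in $[m,m+J]$ is active. Apply Lemma \ref{blockvar} with $H=0$, $\ell=2^m$ and $L=2^{m+J}$, and bound $\P(\cS_{b,\ell})$ from below by Lemma \ref{var}(ii). We get $p_02^{J(1/2-\zeta)}\le C$, which fails for a large fixed $J$. Hence the scales satisfying \eqref{good} eventually have bounded gaps.

Given $H$ and $\ell$, choose such an $m$ with $\ell2^{-m}$ large but bounded in terms of $H$. Require the event in \eqref{good} in every block of length $2^m$ in $[0,\ell]$. Superadditivity and \eqref{low} give (i).

(ii) By (i), the scaling limits lie in the compact set of those $G\in\cL_\zeta$ with $\P(G(0,t)\ge t^\zeta)\ge p_1$ for all $t$. For such a field, $\sigma(t)=(\Var G(0,t))^{1/2}$ is comparable to $t^\zeta$.

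By (b), any maximizer $(s,t)$ in the formula for $D_G$ satisfies $G(s,t)=-(t-s)^\zeta$. Suppose that almost surely no interval of length at least $T+1$ satisfies this equality. Then $0\le D_G\le(T+1)^\zeta$, so $\sigma(2t)\ge\sqrt2\,\sigma(t)-(T+1)^\zeta$. This is impossible for large $t$, because $\zeta<1/2$. By continuity and stationarity, some $t>T$ therefore has $\P(G(0,t)<-t^\zeta+1/4)>0$. A finite cover and Lemma \ref{lim} complete the proof.
\end{proof}

\begin{lemma}\label{ladder}
Let $h\ge h_c$ and $\tf(h)\le4N^{\zeta-1}$.
\begin{itemize}
\item[(i)] For large $\ell\le N$, $\ \P\big(X(-s,0)\ge-\ell^\zeta\text{ for all }0\le s\le N\big)\le C(\ell/N)^{1-\zeta}$.
\item[(ii)] Let $M\ge2$ be an integer, and let $I$ be a set of $k$ consecutive large integers with $M^i\le N$ for $i\in I$. For $B,k'>0$,
\[
\P\big(\#\{i\in I:X(0,M^i)\ge BM^{i\zeta}\}\ge k'\big)\le C^ke^{-Bk'},
\]
with $C$ independent of $M$. The same holds for $X(-M^i,0)$.
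\end{itemize}
\end{lemma}

\begin{proof}
Call $x$ a \emph{summit} if $X(x-s,x)\ge\ell^\zeta$ for all $s\in[\ell,N]$. By superadditivity and independence, the probability of being a summit is at least $p_2$ times the probability in (i). By superadditivity again, at most $X_N^*/\ell^\zeta$ multiples of $\ell$ in $(0,N]$ are summits. Taking expectations gives (i).

For (ii), cut at the points $M^j$, $j\in I$, and use \eqref{add}. This gives
\[
\sum_{i\in I}M^{-i\zeta}X(0,M^i)_+\le C\sum_{j\in I}\xi_j,
\]
where the $\xi_j$ are independent and, by Lemma \ref{mom}, have bounded exponential moments of every order. Markov's inequality gives (ii).
\end{proof}

\subsection{Proof of Proposition \ref{contacts}}

Consider a site $x$ with $d=\min(x,L-x)\ge L^\zeta$, and move the origin to $x$. Set
\[
\gamma=\zeta/20,\qquad \ell_i=M^i,\qquad r_i=\ell_{i-R},\qquad I=\{i:d^\gamma\le\ell_i\le d^{1-\gamma}\},\qquad k=\#I.
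\]
The parameters depend only on $\zeta$ and are chosen in the following order. First, $M$ is a large integer. Next, $T$ is such that $(T+M+1)^\zeta-T^\zeta\le1/4$. Lemma \ref{rsw}(ii) then provides $T'$, $p_*$ and lengths $t_i\in[T\ell_i,T'\ell_i]$. We put $\rho=\gamma p_*/16$. Finally, $R$ is a large integer. Define the decreasing events
\begin{align*}
\cV_i&=\{X(-s,-r_i)\le-2\ell_i^\zeta\text{ for some }s\in[r_i,\ell_{i+1}]\},\\
\cK_i&=\{X(r_i,r_i+t_i)\le-t_i^\zeta+\ell_i^\zeta/4\}.
\end{align*}
Call $i$ \emph{left-bad} if $X(-r_i,0)\ge\ell_i^\zeta/4$, and \emph{right-bad} if $X(0,r_i)\ge\ell_i^\zeta/4$. We use four facts.

\smallskip
\emph{Fact 1. We have $\P(\cK_i)\ge p_*$ and $\P(\cV_i)\ge1/2$. Fewer than $\gamma k$ of the $\cV_i$ occur with probability at most $d^{5\zeta/4-1}$.}

The first bound holds by the choice of $t_i$. Put $A=(\log M)^2$. Outside a negligible event, \eqref{low} and \eqref{add} show that if $\cV_i$ fails, then either $X(-\ell_i,0)\ge(A-5)\ell_i^\zeta$, or
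\[
X(-s,-\ell_i)\ge-A\ell_i^\zeta\quad\text{for all }s\in[\ell_i,\ell_{i+1}].
\]
Events of the second kind are independent. By Lemma \ref{ladder}(i), each has probability at most $CA^{1/\zeta}M^{\zeta-1}$. Together with Lemma \ref{mom}, this gives $\P(\cV_i)\ge1/2$ for large $M$. By Lemma \ref{ladder}(ii), the last probability in Fact 1 is at most
\[
2^k(CA^{1/\zeta}M^{\zeta-1})^{(1-2\gamma)k}+C^ke^{-(A-5)\gamma k}\le M^{-(1-\zeta-3\gamma)k},
\]
up to a negligible term. Since $M^k=d^{1-2\gamma+o(1)}$, the claim follows.

\smallskip
\emph{Fact 2. For each $I'\subset I$, the number of $i\in I'$ for which $\cV_i$ occurs is within $\rho k$ of its mean, except with probability $Ce^{-ck}$. The same holds for $\cK_i$.}

Indeed, when $M^R\ge T'+1$, these events are independent along each residue class modulo $2R$, and Hoeffding's inequality applies.

\smallskip
\emph{Fact 3. There are more than $\rho k$ left-bad indices with probability at most $1/d$. The same holds for right-bad indices.}

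This is Lemma \ref{ladder}(ii) with $B=M^{R\zeta}/4$ and $R$ large.

\smallskip
\emph{Fact 4. Outside a negligible event, suppose that $\cV_i\cap\cK_i$ occurs for an index that is neither left-bad nor right-bad. Then $D(0,\ell)\ge L^{\gamma\zeta^2}/2$ for all $0\le\ell\le L^{\gamma\zeta/2}$.}

To see this, use the interval $[-s,r_i+t_i]$ in the definition of $D$, with $s$ given by $\cV_i$. Its length to the power $\zeta$ is at most $t_i^\zeta+\ell_i^\zeta/4$. By \eqref{low} and \eqref{add},
\[
D(0,\ell)\ge\ell_i^\zeta-2r_i^\zeta-\ell^\zeta-\Xi\ge\ell_i^\zeta/2 .
\]

\smallskip
Choose $\delta_1=\delta_1(\zeta)>0$ so small that, for large $L$, the exceptional probabilities in Facts 2 and 3 add up to at most $L^{-\delta_1}$.

\medskip
\emph{The lower bound.} By convexity we may take $h=h_c$. Consider the event that at least $\gamma k$ of the $\cV_i$ occur and at most $\rho k$ indices are left-bad. It depends only on $\omega_{\le x}$, and it fails with probability at most $2d^{5\zeta/4-1}$. Given $\omega_{\le x}$ in this event, apply Fact 2 to the $\cK_i$ with $I'=\{i:\cV_i\text{ occurs}\}$, and apply Fact 3 on the right. Since $3\rho<\gamma p_*$, an index as in Fact 4 exists with conditional probability at least $1-L^{-\delta_1}$. Then $\langle\delta_x\rangle\le L^{-1}$ by \eqref{defect}, outside a negligible event. Consequently
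\[
\E\psi_x^2\le2L^{-\delta_1}\E\psi_x+3d^{5\zeta/4-1}.
\]
Sum over $x$, bounding $\psi_x$ by $1$ when $d<L^\zeta$. Lemma \ref{rsw}(i), the bound $\E X(0,L)\le0$ and Lemma \ref{var}(i) give
\[
p_1L^{2\zeta}\le\Var X(0,L)\le C'\big(L^{-\delta_1}\cN(L,h_c)+L^{5\zeta/4}\big).
\]
This proves the lower bound.

\medskip
\emph{The upper bound.} Put $\eta=\min(\delta_1,\gamma\zeta)/4$, and let $\ell$ range over the powers of $2$ in $[L^\eta,L^{2\eta}]$. By Lemma \ref{ladder}(ii), we can fix $H$ so that, with probability at least $1-L^{-2}$, some such $\ell$ has $X(x,x+\ell)\le(H-2)\ell^\zeta$. By \eqref{add},
\[
D(x,x)\ge D(x,x+\ell)-X(x,x+\ell)-\ell^\zeta-\Xi .
\]
Hence \eqref{defect} gives
\begin{equation}\label{site}
\E\langle\delta_x\rangle\le\sum_\ell\P(\cS_{x,\ell})+2L^{-2}.
\end{equation}

Fix $\ell$ and write $\cS=\cS_{x,\ell}$. Let $\cT_-$ be the event that the number of $\cV_i$ that occur is within $\rho k$ of its mean, and that at most $\rho k$ indices are left-bad. Define $\cT_+$ in the same way on the right. Let $N_\cup$ be the number of $i$ for which $\cV_i\cup\cK_i$ occurs, and put $\mu=\sum_i(\P(\cV_i)+\P(\cK_i))\le2k$.

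Since $\cV_i$ and $\cK_i$ are independent, $\E N_\cup\le\mu-p_*k/2$. On $\cS\cap\cT_-\cap\cT_+$, outside a negligible event, Fact 4 shows that $\cV_i\cap\cK_i$ occurs only at bad indices. On this event we therefore have $N_\cup\ge\mu-4\rho k\ge\mu-p_*k/4$. Harris' inequality gives $\E[N_\cup;\cS]\le\E[N_\cup]\P(\cS)$, so
\[
\P(\cS\cap\cT_-\cap\cT_+)\le(1-p_*/8)\P(\cS)+L^{-2}.
\]
By Cauchy--Schwarz,
\begin{align*}
\frac{p_*}8\P(\cS)&\le\P(\cS\cap\cT_-^c)+\P(\cS\cap\cT_+^c)+L^{-2}\\
&\le L^{-\delta_1/2}\big(\|\P(\cS\mid\omega_{\le x})\|_2+\|\P(\cS\mid\omega_{>x})\|_2\big)+L^{-2}.
\end{align*}
Sum over $x$, using Cauchy--Schwarz and Lemmas \ref{blockvar} and \ref{rsw}(i). With \eqref{site}, we obtain
\[
\cN(L,h)\le CL^{1/2+\zeta+\eta-\delta_1/2}\log L+3L^\zeta .
\]
Since $\eta\le\delta_1/4$, the proposition is proved. \qed

\section{The renormalization flow near $\zeta=1/2$}

\subsection{The one-step estimate}

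From now on $\ep=1/2-\zeta\ge0$ is smaller than an absolute constant. Set
\begin{gather*}
m_n(h)=2^{-n\zeta}\E X_n,\qquad v_n(h)=2^{-2n\zeta}\Var X_n,\qquad e_n(h)=v_n(h)+|m_n(h)|,\\
R_n(h)=2^{-n\zeta}\big(X(-2^n,2^n)-X(-2^n,0)-X(0,2^n)\big)\ge0.
\end{gather*}
When the argument of $m_n$, $v_n$ or $e_n$ is omitted, it is $h_c$. For every $h$,
\begin{gather}
2^\zeta m_{n+1}(h)=2m_n(h)+\E R_n,\qquad\big|2^\zeta\sqrt{v_{n+1}(h)}-\sqrt{2v_n(h)}\big|\le\|R_n\|_2,\label{rec}\\
2^{n(1-\zeta)}\tf(h)=m_n(h)+\frac12\sum_{j\ge n}2^{-(j-n)(1-\zeta)}\E R_j.\label{Fsum}
\end{gather}
By Lemmas \ref{lim} and \ref{dich}(ii) and joint compactness, $\limsup_ne_n$ vanishes when $\ep=0$. It also tends to $0$ as $\ep\to0$, uniformly in $\beta,K,\P$. In particular $v_n$ is small for large $n$.

Put $p_n=e^{-1/(2v_n)}$. We write $f\lesssim g$, or $f=O_*(g)$, if $|f|\le v_n^{-C}g$ for an absolute constant $C$. Fix a large $n_0$ and define the nested intervals
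\[
\cI_n=\big\{h:\ |h-h_c|\le1,\ |m_j(h)-m_j|\le p_j^{1/16}\text{ for }n_0\le j\le n\big\}.
\]

\begin{proposition}\label{flow}
There are numbers $P_n$ and $Q_n$ such that, for large $n$ and $h\in\cI_n$,
\begin{gather}
2^\zeta\big(m_{n+1}(h)-m_{n+1}\big)=2(1-P_n)\big(m_n(h)-m_n\big)+O_*(p_n^{9/8}),\label{flowm}\\
v_{n+1}=2^{2\ep}v_n\big(1-2P_n+Q_n+O_*(p_n^{9/8})\big).\label{flowv}
\end{gather}
Moreover $|m_n|+\E R_n(h)\lesssim p_n$. With $\hh$ as in \eqref{defh},
\begin{equation}\label{PQ}
P_n=(1+o(1))\,\hh(v_n)\log2,\qquad Q_n=(2+o(1))\,v_nP_n,
\end{equation}
where $o(1)$ is bounded by a universal function of $v_n$ that vanishes at $0$.
\end{proposition}

We use the following special case of a theorem of Chan and Lai \cite{CL}, stated in \cite[Section 2]{Ka}. Let $B$ be a standard Brownian motion, and let $\mathsf K\subset\mathbb R\times(0,\infty)$ be compact with positive Jordan measure. Then, as $z\to\infty$,
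\begin{equation}\label{kab}
\P\Big(\max_{(s,\ell)\in\mathsf K}\frac{B(s+\ell)-B(s)}{\sqrt\ell}>z\Big)\sim\frac{z^3e^{-z^2/2}}{4\sqrt{2\pi}}\int_{\mathsf K}\frac{ds\,d\ell}{\ell^2}.
\end{equation}
The prefactor equals $\hh(v)$ when $z=v^{-1/2}$.

\subsection{Rough estimates}

Let $J\le j/2$. Let $\mathcal O_j$ be the event that some interval $[s,t]\ni0$ with $2^j\le t-s<2^{j+1}$ can be cut, at multiples of $2^{j-J}$, into pieces whose values of $X$ add up to at most $-(t-s)^\zeta$. By \eqref{low} and \eqref{defect}, if none of $\mathcal O_j,\dots,\mathcal O_{n+1}$ occurs, then
\begin{equation}\label{Rsmall}
R_n\le2^{(j-n)\zeta}+2^{-n\zeta}\Xi.
\end{equation}

\begin{lemma}\label{gap}
Put $\alpha=2^{-J\zeta}$, $\mu=2^{J(1-\zeta)}|m_{j-J}(h)|$ and $\sigma^2=2^{2\ep J}v_{j-J}(h)$, and assume that these are small. Up to a negligible term,
\[
\P(\mathcal O_j)\le C4^J\exp\Big(-\frac{1-C(\alpha+\mu+\ep)}{2\sigma^2+C\alpha}\Big).
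\]
\end{lemma}

\begin{proof}
Let the $\xi$'s be the values of $2^{-j\zeta}X$ on the dyadic blocks of length $2^{j-J}$. Outside a negligible event they are all at least $-2\alpha$. We may therefore truncate them at that level, which does not increase their variance.

Suppose that $[s,t]$ realizes $\mathcal O_j$ and contains $k$ blocks. Put $\ell=\max(1,k2^{-J})\le2$. By superadditivity and \eqref{low}, the sum of these $k$ variables is at most $-(1-3\alpha)\ell^\zeta$. Its mean is at least $-2\mu$, and its variance is at most $\ell\sigma^2$. Apply the one-sided Bernstein inequality, and sum over the at most $C4^J$ possible sets of blocks.
\end{proof}

We record a simpler observation too. Cutting into blocks of length $2^{j-10}$ and using superadditivity and \eqref{low}, we see that for large $j$
\begin{equation}\label{quiet}
q_j(h)\text{ is arbitrarily small when }e_{j-10}(h)\text{ is small enough.}
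\end{equation}

\begin{lemma}\label{rough}
At $h=h_c$ and for large $n$,
\[
|m_n|+\|R_n\|_2\le Cv_n^{20},\qquad\ep\le Cv_n^{19},\qquad v_n\ge n^{-1/10}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=10^{-3}$. By \eqref{quiet} and Lemma \ref{var}(iii), $v_n\ge2^{-\gamma n/2}$ for large $n$. The envelope $w_n=\max_je_j2^{-\gamma|n-j|}$ is small for large $n$.

Take $J=\lceil\log_2(1/w_n)\rceil\le\gamma n$ and $n-50J\le j\le n+1$. Then $e_{j-J}\le w_n^{0.9}$, so the quantities $\alpha,\mu,\sigma^2$ of Lemma \ref{gap} are at most $w_n^{1/3}$. That lemma and \eqref{Rsmall} give $\|R_n\|_2\le w_n^{20}$. Since $\tf(h_c)=0$, formula \eqref{Fsum} gives $|m_n|\le Cw_n^{20}$.

Let $j$ attain the maximum defining $w_n$. Then $w_j=e_j$, and $j\to\infty$ with $n$. If $j\ne n$, the neighbor $i$ of $j$ in the direction of $n$ satisfies $e_i\le2^{-\gamma}e_j$. But the bounds above and \eqref{rec} give $v_i\ge2^{-2\ep}e_j(1-Ce_j^{19})$, a contradiction. Thus $w_n=e_n\le2v_n$. This proves the first claim, and also
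\begin{equation}\label{slow}
v_{n+1}=2^{2\ep}v_n(1+O(v_n^{19})).
\end{equation}

If $\ep>0$, then $v_n$ grows geometrically while $v_n^{19}\le c\ep$, and $v_n^{19}$ never drops by more than a factor $2$ in one step. So eventually $\ep\le Cv_n^{19}$. If $\ep=0$, then \eqref{slow} gives $v_{n+1}^{-19}\le v_n^{-19}+C$. In both cases the last two claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{flow}}

Write $v=v_n$, $p=p_n$ and $\mu=m_n(h)$. By \eqref{fv}, Lemma \ref{mom} applies at $h\in\cI_n$ up to length $2^n$. By Lemma \ref{rough}, $2^{Cv^{-2}-cn}$ is smaller than any power of $p$, so the accumulated errors $\Xi$ are harmless. In this subsection, \emph{negligible} means of probability $O(p^{10})$. The rescaled variables whose moments we compute are $\lesssim1$ outside negligible events and have bounded moments, so such events can be ignored.

\medskip
\emph{Step 1: the defect is rare.}
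For $n-v^{-2}\le j\le n$, Lemma \ref{rough} and \eqref{slow} give $v_j=v(1+O(v^{17}))$. Hence $p_j$ is comparable to $p$, and $|m_j(h)-m_j|\le2p^{1/16}$. The difference between $X_j$ at $h$ and at $h_c$ has a constant sign. Interpolating between its $L^1$ norm and its exponential moments, we get
\begin{equation}\label{vh}
|v_j(h)-v_j|\lesssim|m_j(h)-m_j|^{1/2}+p.
\end{equation}
Lemma \ref{gap} with $2^{-J\zeta}\asymp v^5$ now gives $\P(\mathcal O_j)\lesssim p$ for $n-\frac34v^{-2}\le j\le n+1$. Put $j_0=n-\lfloor v^{-2}/2\rfloor$. Using \eqref{Rsmall} and \eqref{add}, we obtain for $j_0\le j\le n$
\begin{equation}\label{rare}
\P(R_j(h)>p^4)+\E R_j(h)+\E R_j(h)^2\lesssim p.
\end{equation}

At $h_c$ this holds for all large $n$, so \eqref{Fsum} gives $|m_n|\lesssim p$. By \eqref{rec}, the error term in \eqref{slow} improves to $O_*(\sqrt p)$. The argument that follows \eqref{slow} then gives $\ep\lesssim\sqrt p$ for large $n$. Iterating \eqref{rec} and using \eqref{vh}, we find
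\begin{equation}\label{fine}
m_j(h)=2^{-(n-j)(1-\zeta)}\mu+O_*(p)\quad(j_0\le j\le n),\qquad v_{j_0}(h)=v+O_*(\sqrt p).
\end{equation}

\medskip
\emph{Step 2: coupling with a Brownian motion.}
Rescale lengths by $2^n$ and $X$ by $2^{n\zeta}$, and call the resulting field $\hat X$. Let $\kappa$ be the largest power of $2$ below $p^{1/4}$. For $s\le t$ in the grid $\kappa\mathbb Z\cap[-1,1]$, let $S(s,t)$ be the sum of $\hat X$ over the grid cells in $[s,t]$.

We can write $S$ as the sum of $\hat X$ over the dyadic blocks of level $j_0$, plus the defects of the levels $j_0\le j<n+\log_2\kappa$. There are $2^{n-j_0}$ blocks per unit length, which is more than any power of $1/p$. By the Skorokhod embedding and \eqref{fine}, their centered partial sums are within $O_*(\sqrt p)$ of a Brownian motion $B$ of variance $v$, outside a negligible event.

At each level the defects are IID and, outside a negligible event, bounded by $2\kappa^\zeta$. By \eqref{rare}, their total variance is $\lesssim p$. By Bernstein's inequality, their centered partial sums are $\lesssim p^{1/8}$ outside a negligible event. Finally, \eqref{fine} gives $\E S(0,1)=\mu+O_*(p\kappa^{-1/2})$. Write $B(s,t)=B(t)-B(s)$. Outside a negligible event, uniformly on the grid,
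\begin{equation}\label{couple}
S(s,t)=B(s,t)+\mu(t-s)+O_*(p^{1/8}).
\end{equation}

\medskip
\emph{Step 3: at most one jump matters.}
Let $[s,t]\subset[-1,1]$ contain a grid point in its interior. Cut it at the grid points, and let $g(s,t)$ be $-(t-s)^\zeta$ minus the sum of $\hat X$ over the pieces. Call the interval \emph{open} if $g(s,t)>p^4$. We claim that an open interval exists with probability $\lesssim p/\kappa$.

Intervals shorter than $p^{10}$ are not open, outside a negligible event. Let $C_1$ be a large constant. For lengths between $p^{10}$ and $\kappa v^{-C_1}$, apply Lemma \ref{gap} around each grid point, with $2^J\asymp v^{-C_1-12}$. For longer intervals, \eqref{couple} shows that openness forces $B(s',t')\le-(1-v^2)\sqrt{t'-s'}$, where $[s',t']$ is the largest grid interval inside $[s,t]$. By \eqref{kab} and scaling, this has probability $\lesssim p/\kappa$. The claim follows.

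Openness depends only on the environment inside the interval. Stopping at the first right endpoint of an open interval, we see that two non-overlapping open intervals exist with probability $\lesssim(p/\kappa)^2\lesssim p^{3/2}$.

Let $I$ be $[-1,0]$, $[0,1]$ or $[-1,1]$. Decompose the trajectories in $I$ according to their jumps $[s_i,t_i]$ that contain a grid point in their interior. Superadditivity in each cell gives
\[
\hat X(I)\le S(I)+\max\sum_ig(s_i,t_i)+2^{-n\zeta}\Xi/\kappa,
\]
the maximum being over such families of jumps. Also $g(s,t)\le-(t'-s')^\zeta-S(s',t')+3\kappa^\zeta$, with $[s',t']$ as above. Conversely, $\hat X(I)\ge S(I)$, and making one jump over a grid interval $[s',t']$ gives
\[
\hat X(I)\ge S(I)-(t'-s')^\zeta-S(s',t')-2^{-n\zeta}\Xi.
\]
Define
\[
\Delta_I^\mu=\max_{[s,t]\subset I,\ t-s\ge\kappa}\big(-\sqrt{t-s}-B(s,t)-\mu(t-s)\big)_+.
\]
Combine these bounds with \eqref{couple}, the estimate $\ep\lesssim\sqrt p$ and the modulus of continuity of $B$. Outside an event of probability $\lesssim p^{3/2}$,
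\begin{equation}\label{approx}
\hat X(I)=B(I)+\mu|I|+\Delta_I^\mu+O_*(p^{1/8}).
\end{equation}

\medskip
\emph{Step 4: the flow equations.}
Let $R^\mu=\Delta^\mu_{[-1,1]}-\Delta^\mu_{[-1,0]}-\Delta^\mu_{[0,1]}$. It vanishes unless an interval containing $0$ has a positive gain, or both halves contain an interval with a positive gain. By \eqref{kab}, $\P(R^\mu\ne0)\lesssim p$. Together with \eqref{rare} and \eqref{approx}, this gives
\[
\E R_n(h)=\E R^\mu+O_*(p^{9/8}).
\]
Write $\bar B=B(-1,1)$. Let $\Delta,\Delta_-,\Delta_+$ be the three variables $\Delta_I^0$, for the whole interval and its two halves. Set
\[
P_n=-\frac1{2v}\E[\bar BR^0],\qquad Q_n=\frac1{2v}\E\big[\Delta^2-(\Delta_-+\Delta_+)^2\big].
\]
The Cameron--Martin formula gives
\[
\E R^\mu=\E\big[R^0e^{\mu\bar B/v-\mu^2/v}\big]=\E R^0-2P_n\mu+O_*(p\mu^2).
\]
Since $|\mu|\le2p^{1/16}$, comparing \eqref{rec} at $h$ and at $h_c$ proves \eqref{flowm}.

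At $h_c$ we have $|\mu|\lesssim p$, so \eqref{approx} holds with $\mu=0$. Put $\Sigma=\hat X(-1,0)+\hat X(0,1)$. Both $\E\Sigma$ and $\E R_n$ are $\lesssim p$, so
\begin{align*}
2^{2\zeta}v_{n+1}&=2v+\E[2\Sigma R_n+R_n^2]+O_*(p^2)\\
&=2v+\E\big[2(\bar B+\Delta_-+\Delta_+)R^0+(R^0)^2\big]+O_*(p^{9/8})\\
&=2v(1-2P_n+Q_n)+O_*(p^{9/8}).
\end{align*}
This is \eqref{flowv}.

\medskip
\emph{Step 5: proof of \eqref{PQ}.}
Put $z=v^{-1/2}$, $\hh=\hh(v)$ and $Y(s,t)=-B(s,t)/\sqrt{v(t-s)}$. The gain of an interval of length $\ell$ is $v\sqrt\ell\,z(Y-z)$. Call the interval \emph{high} if $Y>z$. Let $\ell_*,\ell_-,\ell_+$ be the lengths of the almost surely unique maximizers for $\Delta,\Delta_-,\Delta_+$, set to $0$ when the maximum is $0$. Differentiating $\E R^\mu$ at $\mu=0$ gives
\[
2P_n=\E[\ell_*-\ell_--\ell_+].
\]
Define $\Delta_0$ and $\ell_0$ in the same way, using only the intervals that contain $0$.

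We need three consequences of Gaussian tail bounds, for intervals of length at least $\kappa$.
\begin{itemize}
\item[(1)] By \eqref{kab}, the maximum of $z(Y-z)$ over a fixed compact set of intervals exceeds $y\ge0$ with probability at most $C\hh e^{-y/2}$.
\item[(2)] The right side of \eqref{kab} is additive in $\mathsf K$. So two fixed compact Jordan sets with disjoint interiors both contain a high interval with probability $o(\hh)$.
\item[(3)] Consider pairs of intervals, one of which contains $0$, that either do not overlap or have lengths differing by a factor at least $9$. The two values of $Y$ have correlation at most $1/3$. A union bound, over a net whose relative mesh is a large power of $v$, shows that some such pair is high with probability $\lesssim p^{3/2}/\kappa=o(v^2\hh)$.
\end{itemize}
By scaling, (1) and (2) hold uniformly over dilations of the sets.

The variables $\ell_*-\ell_--\ell_+$ and $\Delta^2-(\Delta_-+\Delta_+)^2$ equal $\ell_0$ and $\Delta_0^2$, unless two of $\Delta_-,\Delta_+,\Delta_0$ are positive. The event $\Delta_-\Delta_+>0$ has probability $\lesssim p^{3/2}$. The pairs in (3) can also be discarded. In the remaining case, the two maximizers overlap and have comparable lengths, of order $2^{-j}$ say. One of them contains $0$ and the other lies in one half. By (1) and (2), this case contributes $2^{-j}o(\hh)$ and $2^{-j}o(v^2\hh)$ to the two expectations, uniformly in $j$. Therefore
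\[
2P_n=\E\ell_0+o(\hh),\qquad2vQ_n=\E\Delta_0^2+o(v^2\hh).
\]

The left endpoints of the intervals of length $\ell$ in $[-1,1]$ that contain $0$ form a set of measure $\min(\ell,2-\ell)$. Cut this family into thin slices according to $\ell$. By (2) and (3), the events that different slices contain a high interval are asymptotically disjoint. By (1), lengths below $\eta$ contribute $O(\eta\hh)$ to $\E\ell_0$ and $O(\eta v^2\hh)$ to $\E\Delta_0^2$. In each slice, \eqref{kab} shows that the overshoot $z(Y-z)$ of the maximum is asymptotically a standard exponential variable, and (1) gives uniform integrability. Hence
\[
\E\ell_0\sim\hh\int_0^2\frac{\min(\ell,2-\ell)}{\ell^2}\,\ell\,d\ell=2\hh\log2,\qquad
\E\Delta_0^2\sim\hh\int_0^2\frac{\min(\ell,2-\ell)}{\ell^2}\,2v^2\ell\,d\ell=4v^2\hh\log2.
\]
This proves \eqref{PQ}. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

\subsection{From the flow to the free energy}

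Write $\cI_n=[h_c-u_n^-,h_c+u_n^+]$. We first check that $u_n^\pm\downarrow0$. No $h>h_c$ lies in every $\cI_n$, because $m_n(h)\to\infty$. Suppose that some $h<h_c$ does. By \eqref{vh}, \eqref{quiet} and Lemma \ref{var}(iii), we have $\cN(2^n,h)\ge2^{3n/4}$ for large $n$. Convexity then gives $m_n-m_n(h)\to\infty$, a contradiction.

So, for large $n$, the constraint that is saturated at an endpoint of $\cI_n$ has a large index $j$. If $j<n$, then \eqref{flowm} shows that the constraint with index $j+1$ is violated. Hence
\[
|m_n(h_c\pm u_n^\pm)-m_n|=p_n^{1/16}.
\]
It follows that $s_n^\pm=2^{n(\zeta-1)}p_n^{1/16}/u_n^\pm$ are the right and left secant slopes at $h_c$ of the convex function $h\mapsto2^{-n}\E X_n$. Since $u_{n+1}^\pm\le u_n^\pm$, convexity and \eqref{flowm} give
\[
s_{n+1}^+\le s_n^+(1-P_n+p_n^{1.05}),\qquad s_{n+1}^-\ge s_n^-(1-P_n-p_n^{1.05}),\qquad s_n^-\le s_n^+.
\]
Let $\Pi_n=\prod_{j<n}(1-P_j)$, starting from a large fixed index. We obtain
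\begin{equation}\label{slope}
|\log(s_n^+/\Pi_n)|\le C'+2\sum_{j<n}p_j^{1.05}.
\end{equation}
If the series converges, then $\log(s_n^+/\Pi_n)$ is bounded and decreasing up to summable errors. In that case $s_n^+/\Pi_n$ has a positive finite limit.

Since $D$ is nonincreasing in $h$, \eqref{defect} gives $\E R_j(h)\le\E R_j(h_c)+C'j2^{-j\zeta}$ for $h\ge h_c$. Therefore \eqref{Fsum} yields
\begin{equation}\label{Fslope}
\tf(h_c+u_n^+)=2^{n(\zeta-1)}\big(p_n^{1/16}+O_*(p_n)\big)=s_n^+u_n^+\big(1+O(p_n^{1/2})\big).
\end{equation}

\subsection{Proof of Theorem \ref{T2}}

Here $\ep=0$ and $v_n\to0$. By Proposition \ref{flow}, $v_n-v_{n+1}\sim2v_nP_n$, so $\sum v_nP_n<\infty$. The terms $Q_n$, $P_n^2$ and $p_n^{1.05}$ are all $O(v_nP_n)$. Hence both $v_n/\Pi_n^2$ and $s_n^+/\Pi_n$ converge to positive finite limits.

The sequence $y_n=1/(2v_n)$ satisfies $e^{y_{n+1}}-e^{y_n}\asymp y_n^{5/2}$, so $y_n\sim\log n$. By \eqref{Fslope}, there is $C_\beta\in(0,\infty)$ such that
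\[
\frac{\tf(h_c+u_n^+)}{u_n^+}\sim\frac{C_\beta}{\sqrt{\log n}},\qquad\log(1/u_n^+)\sim\frac{n\log2}2.
\]
Since $u\mapsto\tf(h_c+u)/u$ is monotone, the first statement follows.

For the variance, let $2^n\le N<2^{n+1}$. Cut $[0,N]$ into blocks according to the binary digits of $N$, in decreasing order. By \eqref{defect} and Lemma \ref{rough}, the defect created by splitting off a block of length $2^j$ has $L^2$ norm at most $C2^{j/2}v_j^{20}+C'n$. These norms add up to $o(\sqrt{Nv_n})$. The variances of the blocks add up to $(1+o(1))Nv_n$. Finally, $v_n\sim1/(2\log\log N)$. \qed

\subsection{Proof of Theorem \ref{T3}}

Below, $n$ is large, and $o(1)$ tends to $0$ with $\ep$, uniformly in $\beta,K,\P$. By Proposition \ref{flow},
\[
\log(v_{n+1}/v_n)=2\log2\,\big(\ep-(1+o(1))\hh(v_n)\big),\qquad\hh(v_{n+1})=(1+o(1))\hh(v_n).
\]
Thus $v_n$ increases geometrically while $\hh(v_n)\le0.9\ep$, and decreases geometrically while $\hh(v_n)\ge1.1\ep$. Eventually $\ep/2\le\hh(v_n)\le2\ep$, so that
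\[
v_n=\frac{1+o(1)}{2|\log\ep|},\qquad p_n\le2\ep.
\]

In particular $\log v_n$ is bounded. Take logarithms in \eqref{flowv} and average over the scales:
\[
\frac1n\sum_{j<n}(2P_j-Q_j)=2\ep\log2+O(\ep^{1.05}).
\]
Since $Q_j=(2+o(1))v_jP_j$, this gives
\[
\frac1n\sum_{j<n}P_j=\ep\log2\,\Big(1+\frac{1+o(1)}{2|\log\ep|}\Big).
\]
By \eqref{slope}, the definition of $s_n^+$ and \eqref{Fslope},
\[
\log_2(1/u_n^+)=n\Big(\frac12-\frac{(1+o(1))\,\ep}{2|\log\ep|}\Big),\qquad
\log_2\frac1{\tf(h_c+u_n^+)}=n(1-\zeta)+O(|\log\ep|).
\]
Take the ratio and let $n\to\infty$, using the monotonicity of $\tf$ between consecutive points $u_n^+$. We obtain
\[
\nu_\pm=2(1-\zeta)\Big(1+\frac{(1+o(1))\,\ep}{|\log\ep|}\Big),
\]
which is the statement of the theorem. \qed

\end{document}
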